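\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\sign}{sign}

\title[Periods and preperiods for Browkin's second algorithm]{Period and Preperiod Lengths of Square Roots for Browkin's Second $p$-Adic Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J70, 11D88}

\begin{document}

\begin{abstract}
Browkin's second algorithm for $p$--adic continued fractions alternates two floor functions and corrects one of them by a sign rule. Murru, Romeo and Santilli conjectured that every even $h$ is the period length, for this algorithm, of infinitely many square roots of integers. Infinite families were known only for $h=2$ and $h=4$. In this paper, we prove the conjecture for every odd prime $p$ and every even $h$ with $(p,h)\neq(3,2)$. We also determine the preperiod lengths of periodic square roots of integers: for every odd $p$, they are exactly $1$ and the positive even numbers. Each of these period and preperiod lengths occurs in infinitely many real and in infinitely many imaginary quadratic fields. As a consequence, for $p\geq5$, no congruence condition on a quadratic irrational and its conjugate characterizes pure periodicity. Finally, we show that the pair $(3,2)$, which we leave undecided, behaves differently from all the others: it admits no infinite family with bounded preperiod.
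\end{abstract}

\maketitle

\section{Introduction}

The field $\Q_p$ has no canonical floor function, and so it carries several competing continued fraction algorithms; see \cite{Romeo} for a survey. Two of the most studied are due to Browkin \cite{Bro1,Bro2} and are known as \emph{Browkin I} and \emph{Browkin II}. Both terminate on every rational number \cite{Bro1,BCM}. In experiments, the second one is periodic on many more square roots than the first \cite{Bro2,MR}. It is also harder to analyse, because it contains a sign rule whose occurrences are difficult to predict.

For Browkin I and $p$ odd, the shape of periodic square roots of integers is fairly well understood. Bedocchi \cite{Bed1,Bed2,Bed3} obtained an analogue of Galois' theorem on pure periodicity, showed that the preperiod always has length $2$, and proved that each odd period length occurs at most finitely often. Capuano, Murru and Terracini \cite{CMT} constructed infinite families whose period length is any given power of $2$ greater than $1$. Barbero, Murru and Urani \cite{BMU} recently extended this to all even lengths.

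Much less is known for Browkin II, where period lengths are necessarily even. Browkin \cite{Bro2} found infinitely many square roots with period $2$, such as $\sqrt{1+p^k}$ for $p\geq5$, and left the case of period $4$ open. Murru, Romeo and Santilli \cite{MRS} settled that case with a family of square roots of negative integers, and conjectured that every even period length occurs infinitely often. They also proved that the preperiod length of a periodic square root is either $1$ or even, and they proposed the further study of these preperiods and the problem of characterizing the purely periodic expansions. Some long preperiods have been found by computer. For instance, $\sqrt{129}\in\Q_5$ has preperiod $18$ \cite{MR}. To our knowledge, it was not known whether preperiods are unbounded.

In this paper, we prove the conjecture of Murru, Romeo and Santilli for every odd prime $p$ and every even period length $h$, apart from the single pair $(p,h)=(3,2)$. We then prove that their restriction on preperiods is the only one, for every odd $p$. For $p\geq5$, we can even prescribe both the preperiod $\ell$ and the period $h$, provided they are even and $h\geq2\ell+12$. We do not decide the conjecture for $(p,h)=(3,2)$. We prove instead that, in this case, the preperiod of $\sqrt D$ must grow at least logarithmically with $|D|$. Thus an infinite family with even period $h$ and bounded preperiod exists if and only if $(p,h)\neq(3,2)$.

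The proofs have an arithmetic part and a combinatorial part. In the first, we complete a given word to a symmetric continued fraction whose square is an integer. For this we adapt the divisibility conditions of \cite{CMT}, and we satisfy them with the technique of \cite{BMU}, which combines powers of an auxiliary prime with a density argument. Because of the sign rule, the resulting continued fraction need not be a Browkin II expansion. In the second part, we rewrite its period without changing its value. This step handles the prime $3$ and produces the long preperiods.

Section \ref{sec:pre} contains the notation and a description of the sequences produced by the algorithm. Period lengths are treated in Section \ref{sec:per} (Theorem \ref{thm:per}) and preperiod lengths in Section \ref{sec:prep} (Theorem \ref{thm:prep}). Section \ref{sec:two} deals with the exceptional pair (Theorem \ref{thm:two}), and Section \ref{sec:ex} gives some examples.

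\section{Preliminaries and notation}\label{sec:pre}

Throughout, $p$ is an odd prime, $v_p$ is the $p$--adic valuation, $|\cdot|$ is the real absolute value and $R=\Z[\frac1p]$. For $\alpha\in\Q_p$, let $s(\alpha)$ be the unique element of $R\cap(-\frac p2,\frac p2)$ congruent to $\alpha$ modulo $p\Z_p$, and let $t(\alpha)$ be the unique element of $R\cap(-\frac12,\frac12)$ congruent to $\alpha$ modulo $\Z_p$. The Browkin II expansion $[a_0,a_1,\ldots]$ of an irrational $\alpha_0\in\Q_p$ is defined by $\alpha_{n+1}=1/(\alpha_n-a_n)$ and
\[
a_n=\begin{cases}
s(\alpha_n) & \text{if $n$ is even},\\
t(\alpha_n) & \text{if $n$ is odd and } v_p(\alpha_n-t(\alpha_n))=0,\\
t(\alpha_n)-\sign(t(\alpha_n)) & \text{if $n$ is odd and } v_p(\alpha_n-t(\alpha_n))\neq0.
\end{cases}
\]
The third line is the \emph{sign rule}. From now on, ``expansion'' means Browkin II expansion, and period and preperiod lengths are always the minimal ones. Replacing $\alpha_0$ by $-\alpha_0$ changes the sign of every $a_n$, so these lengths do not depend on the choice of a square root.

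For any sequence $(a_n)$, we put $M(a)=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$ and
\[
M(a_0,\ldots,a_n):=M(a_0)\cdots M(a_n)=\begin{pmatrix}A_n&A_{n-1}\\B_n&B_{n-1}\end{pmatrix}.
\]
Thus $A_n/B_n=[a_0,\ldots,a_n]$, and $A_nB_{n-1}-A_{n-1}B_n=-1$ for even $n$.

\begin{Definition}
Let $(a_0,a_1,\ldots)$ be a sequence in $R$ which is either infinite or a finite word ending at an even index. It is \emph{regular} if $a_0\in\Z$, $v_p(a_n)<0$ for odd $n$, and $v_p(a_n)=0$ for even $n\geq2$. It is \emph{admissible} if, in addition,
\begin{itemize}
\item[a.] $|a_n|<\frac p2$ for even $n$;
\item[b.] for odd $n$, either $|a_n|<\frac12$, or $\frac12<|a_n|<1$ and $a_{n+1}=-\sign(a_n)$.
\end{itemize}
\end{Definition}

For a regular sequence, induction gives $v_p(B_n)=v_p(a_1)+\cdots+v_p(a_n)$. Hence an infinite regular continued fraction converges in $\Q_p$ (see \cite[Lemma 1]{Bro2}), and its value differs from $A_n/B_n$ by a number of valuation $-v_p(B_nB_{n+1})$. Its tails $\xi_n=[a_n,a_{n+1},\ldots]$ satisfy $\xi_n=a_n+1/\xi_{n+1}$, and $v_p(\xi_n)=v_p(a_n)$ for $n\geq1$.

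\begin{Lemma}\label{lem:adm}
The expansion of an irrational element of $\Z_p$ is admissible. Conversely, every infinite admissible sequence is the expansion of its value.
\end{Lemma}
\begin{proof}
In an expansion, $\alpha_n-a_n$ lies in $p\Z_p$ for even $n$ and is a unit for odd $n$. This gives regularity. If the sign rule is used at the index $n$ and $\sigma=\sign(t(\alpha_n))$, then $\frac12<-\sigma a_n<1$ and $\alpha_n-a_n\equiv\sigma\pmod p$. Hence $a_{n+1}=\sigma$, and the expansion is admissible.

Conversely, take an admissible sequence with tails $\xi_n$. For even $n$ we have $s(\xi_n)=a_n$. For odd $n$, the number $\xi_n-a_n$ is a unit congruent to $1/a_{n+1}$ modulo $p$. If $|a_n|<\frac12$, then $t(\xi_n)=a_n$ and the algorithm returns $a_n$. Otherwise, let $\sigma=\sign(a_n)$. Then $t(\xi_n)=a_n-\sigma$ has sign $-\sigma$, and $\xi_n-t(\xi_n)\equiv\sigma+1/a_{n+1}=0\pmod p$. So the sign rule applies and again returns $a_n$.
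\end{proof}

The next proposition is essentially contained in \cite{MRS}. We include its short proof. A bar denotes the algebraic conjugate.

\begin{Proposition}\label{prop:conj}
Let $\alpha_0=\sqrt D\in\Q_p$, with $D$ a non-square integer. For every even $n\geq2$, the conjugate $\bar\alpha_{n+1}$ is a $p$--adic unit and $a_n\equiv-1/\bar\alpha_{n+1}\pmod p$. If the expansion is periodic, its period length is even, and its preperiod length is $1$ or a positive even number.
\end{Proposition}
\begin{proof}
If $p\nmid D$, then $\bar\alpha_1=-1/(\sqrt D+a_0)$ is a unit. If $p\mid D$, then $\bar\alpha_1=-\alpha_1$. In both cases $v_p(\bar\alpha_1-a_1)<0$, so $\bar\alpha_2\in p\Z_p$. By induction, $\bar\alpha_n\in p\Z_p$ and $\bar\alpha_{n+1}$ is a unit for all even $n\geq2$. The congruence follows from $\bar\alpha_n=a_n+1/\bar\alpha_{n+1}$.

The period length $h$ is even by regularity. For even $n\geq2$, the congruence shows that $\alpha_{n+1}$ determines $a_n$, which excludes odd preperiods greater than $1$. Finally, $\alpha_h\neq\alpha_0$, because $\alpha_h$ and $\bar\alpha_h$ have different valuations.
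\end{proof}

\begin{Conjecture}[{\cite[Conjecture 17]{MRS}}]\label{conj}
For every even $h\geq2$, there are infinitely many non-square integers $D$ such that $\sqrt D\in\Q_p$ has a periodic Browkin II expansion with period length $h$.
\end{Conjecture}

We will work with the following stronger property.

\begin{Definition}
A pair $(\ell,h)$ is \emph{abundant} for $p$ if the non-square integers $D$ such that $\sqrt D\in\Q_p$ has preperiod length $\ell$ and period length $h$ generate infinitely many real and infinitely many imaginary quadratic fields $\Q(\sqrt D)$.
\end{Definition}

To identify the two lengths we use a simple observation. If some entry occurs only once in the word $Y$, and the last entry of $Y$ differs from $a_{\ell-1}$, then the sequence $(a_0,\ldots,a_{\ell-1},Y,Y,\ldots)$ has preperiod length $\ell$, and its period length is the length of $Y$. To distinguish quadratic fields we use the next lemma.

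\begin{Lemma}\label{lem:siegel}
Let $\lambda,\mu\in\Q^\times$. Each class of $\Q^\times/\Q^{\times2}$ contains $\lambda+\mu p^k$ for only finitely many $k\geq0$.
\end{Lemma}
\begin{proof}
After multiplying by a square, we may assume $\lambda,\mu\in\Z$. Represent the class by a squarefree integer $d$ and write $k=3i+j$ with $0\leq j\leq2$. Then $X=p^i$ gives an integer point on the curve $dY^2=\mu p^jX^3+\lambda$. By Siegel's theorem \cite[Theorem IX.4.3]{Sil}, an equation $Y^2=f(X)$, with $f\in\Q[X]$ separable of degree at least $3$, has finitely many integer solutions.
\end{proof}

Finally, for two finite words of rational numbers, we write $Y\sim Y^*$ if $M(Y)=\pm M(Y^*)$. This relation is compatible with concatenation.

\begin{Lemma}\label{lem:rew}
If $Y\sim Y^*$ and the continued fractions $[X,\overline Y]$ and $[X,\overline{Y^*}]$ are regular, then they have the same value. Moreover, for all $x,y,a\in\Q$ with $a\neq0$,
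\begin{align}
(x,a,y)&\sim(x+\tfrac2a,\,-a,\,y+\tfrac2a),\label{R1}\\
(x,-1,\tfrac13,y)&\sim(x+1,\,1,\,-\tfrac13,\,y-3),\label{R2}\\
(x,\tfrac13,-1,y)&\sim(x-3,\,-\tfrac13,\,1,\,y+1),\label{R3}\\
(x,1,\tfrac1{27},-1,y)&\sim(x-1,\,-1,\,-\tfrac13,\,1,\,\tfrac13,\,-1,\,\tfrac13,\,1,\,y+1).\label{R4}
\end{align}
\end{Lemma}
\begin{proof}
Since $M(X)M(Y)^j=\pm M(X)M(Y^*)^j$, the two continued fractions share a subsequence of convergents. For the identities, it is enough to check that both sides, read as finite continued fractions, are the same rational function of $y$. Indeed, substituting $y+1/z$ for $y$ then shows that the two matrices induce the same M\"obius map, and both have determinant $\pm1$. The common values are, respectively,
\[
x+\frac{y}{ay+1},\qquad x+\frac{y+3}{2y-3},\qquad x+\frac{3-3y}{2y+1},\qquad x+\frac{26y+1}{28-y}.\qedhere
\]
\end{proof}

\section{Periods of arbitrary even length}\label{sec:per}

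In this section and the next, $a_0\in\{0,1\}$. Given a regular word $(a_0,\ldots,a_m)$ with $m\geq2$, and $c\in R$ with $v_p(c)<0$, we define
\begin{equation}\label{eq:theta}
\Theta(c):=\begin{cases}
[1,\overline{a_1,\ldots,a_m,c,a_m,\ldots,a_1,2}] & \text{if } a_0=1,\\[2pt]
[0,a_1,\overline{a_2,\ldots,a_m,c,a_m,\ldots,a_2,2a_1}] & \text{if } a_0=0.
\end{cases}
\end{equation}
These continued fractions are regular, so $\Theta(c)\in\Z_p$, but they need not be admissible. The repeated blocks have lengths $2m+2$ and $2m$, respectively. The following formula for symmetric periods is standard (compare \cite[Section 5]{CMT}).

\begin{Lemma}\label{lem:pal}
We have
\[
\Theta(c)^2=\frac{A_m(cA_m+2A_{m-1})}{B_m(cB_m+2B_{m-1})}.
\]
\end{Lemma}
\begin{proof}
The denominator is non-zero because $v_p(cB_m)<v_p(B_{m-1})$. Let $G=M(a_0,\ldots,a_m)$. Each $M(a)$ is symmetric, and $M(a)M(0)M(a')=M(a+a')$. Hence, in both cases of \eqref{eq:theta}, conjugating the matrix of the repeated block by the matrix of the initial block gives
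\[
GM(c)G^{T}M(0)=\begin{pmatrix}z&A_m(cA_m+2A_{m-1})\\B_m(cB_m+2B_{m-1})&z\end{pmatrix}
\]
for some $z\in R$. The corresponding M\"obius map fixes $\Theta(c)$, which gives the formula.
\end{proof}

For a regular word and an even index $n$, put $\rho_n:=B_{n-1}/B_n\in\Q\cap\Z_p$. Then $\rho_0=0$ and
\begin{equation}\label{eq:rho}
\rho_{n+2}=\frac{u}{1+a_{n+2}u},\qquad\text{where } u=a_{n+1}+\rho_n.
\end{equation}

\begin{Definition}
A regular word $(a_0,\ldots,a_m)$ with $m\geq2$ is \emph{closable} if, for each choice of sign, there is a sequence $(c_j)$ in $R$ such that
\begin{itemize}
\item[a.] $v_p(c_j)\to-\infty$, and $c_j\to-2\rho_m$ in $\mathbb R$;
\item[b.] the numbers $\Theta(c_j)^2$ are non-square integers of the chosen sign, and their square roots generate pairwise distinct fields.
\end{itemize}
\end{Definition}

Closable words play the role that nice continued fractions have in \cite{CMT}. The proof of the next theorem uses the technique of \cite[Section 3]{BMU}. Here the last entry of the word is a bounded integer, so the adjustable parameter is the entry before it.

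\begin{Theorem}\label{thm:close}
Let $(a_0,\ldots,a_n)$ be a regular word, let $b\in\{1,-1\}$, and let $I$ be a non-empty open real interval. There exists $x\in R\cap I$ with $v_p(x)<0$ such that $(a_0,\ldots,a_n,x,b)$ is closable.
\end{Theorem}
\begin{proof}
Congruences and divisibility are understood in $R$. Write $P,P',Q,Q'$ for $A_n,A_{n-1},B_n,B_{n-1}$, so that $PQ'-P'Q=-1$. Let $q$ be the positive integer prime to $p$ with $qR=QR$. Then $P$ is invertible in $R/q^2R=\Z/q^2\Z$.

\emph{Step 1: the choice of $x$.} The image of $I$ under $x\mapsto Q(x+b)+Q'$ contains a set $\varepsilon J$, where $\varepsilon=\pm1$ and $J$ is a non-empty open interval with compact closure in $(0,\infty)$. Choose an odd prime $r\neq p$ such that
\[
\varepsilon rP\equiv-1\pmod{q^2},\qquad\Big(\frac pr\Big)=-1.
\]
To see that $r$ exists, lift the class prescribed modulo $q^2$ to an invertible class modulo $4q^2$. By quadratic reciprocity, the second condition then holds for $r$ in a suitable invertible class modulo $p$, and Dirichlet's theorem applies.

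Let $L=\varphi(q^2)$. Since $\log r/\log p$ is irrational, its positive multiples are dense modulo $1$. Hence there are pairs $(i,j)$, with both entries arbitrarily large, such that
\[
w:=\varepsilon r^ep^{-Lj}\in\varepsilon J,\qquad e:=1+Li.
\]
Fix such a pair with $e\geq v_r(p^{r-1}-1)$ and $v_p(w)<\min\{v_p(Q),v_p(Q')\}$. By Euler's theorem,
\begin{equation}\label{eq:wP}
wP\equiv-1\pmod{Q^2}.
\end{equation}
As $Q'P\equiv-1\pmod Q$, it follows that $w\equiv Q'\pmod Q$. Therefore $x:=(w-Q')/Q-b$ lies in $R\cap I$, and $v_p(x)<0$.

Write $A,A',B,B'$ for $A_{n+2},A_{n+1},B_{n+2},B_{n+1}$, computed for the extended word. The recurrences give
\begin{equation}\label{eq:AB}
B=bw,\qquad AQ=b+BP=b(1+wP),\qquad AB'-A'B=-1.
\end{equation}
By \eqref{eq:wP}, $Q$ divides $A$. Also $A\neq0$, because $a_0\in\{0,1\}$ and $A/B-a_0$ is a non-zero element of $p\Z_p$.

\emph{Step 2: the powers of $p$ modulo $B^2$.} The group $(R/B^2R)^\times=(\Z/r^{2e}\Z)^\times$ is cyclic. Let $H$ be the subgroup generated by $p$. By lifting the exponent, $p^{r-1}$ has order $r^{2e-f}$, where $f=v_r(p^{r-1}-1)\leq e$. Thus $H$ contains the subgroup of order $r^e$, which consists of the classes congruent to $1$ modulo $r^e$. In particular, $1+wP\in H$. The order of $H$ is even, since $p$ is a non-residue modulo $r$, and so $-1\in H$. By \eqref{eq:AB}, for each $\eta\in\{1,-1\}$ there are infinitely many $k\geq1$ with
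\begin{equation}\label{eq:k}
AQ+\eta p^k\equiv0\pmod{B^2}.
\end{equation}

\emph{Step 3: the choice of $c$.} For such $k$, define
\[
E:=\eta p^{-k}Q,\qquad F:=\frac{AE+1}{B}=\eta p^{-k}\,\frac{AQ+\eta p^k}{B},\qquad c:=2(A'E-B'F).
\]
These are elements of $R$. From $BF=AE+1$ and $A'B-AB'=1$ we get
\[
cA+2A'=2F,\qquad cB+2B'=2E.
\]
The second equality shows that, as $k\to\infty$, we have $v_p(c)\to-\infty$, while $c$ tends to $-2B'/B=-2\rho_{n+2}$ in $\mathbb R$. For large $k$, Lemma \ref{lem:pal} gives
\begin{equation}\label{eq:D}
\Theta(c)^2=\frac{AF}{BE}=\frac AQ\cdot\frac{AQ+\eta p^k}{B^2}.
\end{equation}
This number lies in $R\cap\Z_p=\Z$. For large $k$ it has the sign of $\eta A/Q$, which we may prescribe. By Lemma \ref{lem:siegel}, along a subsequence these integers are non-squares in pairwise distinct square classes.
\end{proof}

We now control the real size of the new entries and of $c$.

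\begin{Corollary}\label{cor:ext}
Let $(a_0,\ldots,a_n)$ be a regular word and let $m$ be even. Assume that $m\geq n+6$, or that $m\geq n+2$ and $|\rho_n|\leq\frac12$. Then the word extends to a closable word $(a_0,\ldots,a_m)$ with
\[
|\rho_m|<\tfrac14,\qquad a_i=\pm1\ \text{ for even } i>n,\qquad|a_i|<\tfrac12\ \text{ for odd } i>n.
\]
If $n=0$, we may also require $|a_1|<\frac14$.
\end{Corollary}
\begin{proof}
Consider the following operation on a regular word with last ratio $\rho$. Take $x=\pm p^{-2}$ with $x\rho\leq0$, put $u=x+\rho$, and append $x$ and $\sign(u)$. Note that $u\neq0$, as $\rho\in\Z_p$. By \eqref{eq:rho}, the new ratio has absolute value $|u|/(1+|u|)$. This is always less than $1$, and it is less than $\frac12$ if $|\rho|\leq1$.

Repeat the operation until the last index is $m-2$. Under either hypothesis we then have $|\rho_{m-2}|\leq\frac12$. Now apply Theorem \ref{thm:close} with $b=1$ and
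\[
I=\{x\in\mathbb R:\ |x|<\tfrac12,\ |x+\rho_{m-2}|<\tfrac15\}.
\]
By \eqref{eq:rho}, $|\rho_m|<\frac14$. If $n=0$, then either $|a_1|=p^{-2}$, or $m=2$ and $|a_1|<\frac15$.
\end{proof}

Whenever we use a closable word with $|\rho_m|<\frac14$, the letter $c$ stands for a term $c_j$ with $j$ large. Then $|c|<\frac12$. Moreover, since $v_p(c_j)\to-\infty$, the entry $c$ occurs only once in each of the repeated blocks considered below.

\begin{Theorem}\label{thm:per}
Let $p$ be an odd prime and let $h\geq2$ be even, with $(p,h)\neq(3,2)$. If $h\equiv0\pmod4$, then $(2,h)$ is abundant. If $h\equiv2\pmod4$, then $(1,h)$ is abundant. In particular, Conjecture \ref{conj} holds for all these pairs $(p,h)$.
\end{Theorem}
\begin{proof}
In each case we exhibit admissible continued fractions with the required lengths. By Lemma \ref{lem:adm}, they are the expansions of their values.

\emph{Case 1: $h\equiv0\pmod4$.} Apply Corollary \ref{cor:ext} to the word $(0)$, with $m=h/2$. Since $|2a_1|<\frac12$, the second continued fraction in \eqref{eq:theta} is admissible.

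\emph{Case 2: $h\equiv2\pmod4$ and $p\geq5$.} If $h\geq6$, apply Corollary \ref{cor:ext} to the word $(1)$, with $m=(h-2)/2$. Since $2<\frac p2$, the first continued fraction in \eqref{eq:theta} is admissible. If $h=2$, use Lemma \ref{lem:siegel} and the expansions $\sqrt{1\pm p^k}=[1,\overline{\pm2p^{-k},2}]$ for $k\geq1$ (compare \cite{Bro2}).

\emph{Case 3: $h\equiv2\pmod4$, $h\geq10$ and $p=3$.} Now $2$ is not an allowed partial quotient. Put $m=(h-2)/2$ and start from the word $(1,\frac13,-1)$, for which $\rho_2=\frac12$. If $m=4$, apply Theorem \ref{thm:close} with $b=1$ and $I=(-\frac7{10},-\frac12)$. If $m\geq6$, apply Corollary \ref{cor:ext} to $(1,\frac13,-1,-\frac23,1)$, for which $\rho_4=-\frac15$. In both cases we obtain a closable word with $-1<a_3<-\frac12$, $a_4=1$ and $|\rho_m|<\frac14$. Let $U=(a_4,\ldots,a_m,c,a_m,\ldots,a_4)$. By \eqref{R2},
\[
\Theta(c)=\big[1,\overline{\tfrac13,-1,a_3,U,a_3,-1,\tfrac13,2}\big]=\big[1,\overline{\tfrac13,-1,a_3,U,a_3+1,1,-\tfrac13,-1}\big],
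\]
and the last continued fraction is admissible.

\emph{Case 4: $h=6$ and $p=3$.} For the word $(1,\frac13,-1)$, Lemma \ref{lem:pal} gives $\Theta(c)^2=(c-8)/(4c+4)$. Take $c=(-3)^{-k}-1$ with $k\geq2$, and apply \eqref{R2} to $(c,-1,\frac13,2)$. We get the admissible continued fraction
\begin{equation}\label{eq:six}
\sqrt{\frac{1-(-3)^{k+2}}4}=\big[1,\overline{\tfrac13,-1,(-3)^{-k},1,-\tfrac13,-1}\big].
\end{equation}
The radicands are integers whose sign alternates with $k$, and Lemma \ref{lem:siegel} concludes the proof.
\end{proof}

\begin{Remark}
The expansions in Cases 1, 2 and 4 never use the sign rule. In these cases the theorem therefore also holds for the algorithm of Murru and Romeo \cite{MR}, which is Browkin II with the sign rule removed.
\end{Remark}

\section{Preperiods of arbitrary even length}\label{sec:prep}

In a symmetric continued fraction, the initial partial quotients reappear in every period. To obtain a long preperiod, we arrange that the algorithm follows a different route when it comes back to them, and rejoins the original one only at a prescribed index. This is similar to the matching of orbits for real $\alpha$--continued fractions \cite{NN}.

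Let $\ell\geq2$ be even. To a word $(a_0,\ldots,a_\ell)$ we associate
\[
V:=\begin{cases}
(a_{\ell-1},\ldots,a_1,2,a_1,\ldots,a_{\ell-1}) & \text{if } a_0=1,\\
(a_{\ell-1},\ldots,a_2,2a_1,a_2,\ldots,a_{\ell-1}) & \text{if } a_0=0.
\end{cases}
\]
Its length is $2\ell-1$ in the first case and $2\ell-3$ in the second.

\begin{Lemma}\label{lem:prep}
Let $(a_0,\ldots,a_\ell)$ be admissible. Assume that $V\sim V^*$, where $V^*$ has odd length $d$, the word $(0,V^*,a_\ell)$ is admissible, and the last entry of $V^*$ is not $a_{\ell-1}$. Then $(\ell,h)$ is abundant for every $h\geq d+15$ with $h\equiv d+3\pmod4$.
\end{Lemma}
\begin{proof}
Write $h=2(m-\ell)+3+d$, so that $m$ is even and $m\geq\ell+6$. Extend the word by Corollary \ref{cor:ext}, and put $U=(a_\ell,\ldots,a_m,c,a_m,\ldots,a_\ell)$. Starting the repeated block of \eqref{eq:theta} at the index $\ell$ and using Lemma \ref{lem:rew}, we find
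\[
\Theta(c)=[a_0,\ldots,a_{\ell-1},\overline{U,V}]=[a_0,\ldots,a_{\ell-1},\overline{U,V^*}].
\]
The last continued fraction is admissible. Its repeated block has length $h$, contains $c$ only once, and does not end with $a_{\ell-1}$.
\end{proof}

We will apply \eqref{R1} to a run of successive integer entries of $V$ which have the same absolute value and alternating signs. We call this \emph{flipping} the run. The integers of the run change sign. The fractional entries between them are unchanged, since each receives two opposite corrections. Only the two entries bordering the run are modified.

\begin{Theorem}\label{thm:prep}
Let $p$ be an odd prime. The preperiod lengths of periodic square roots of integers in $\Q_p$ are exactly $1,2,4,6,\ldots$, and for each such $\ell$ the pair $(\ell,h)$ is abundant for infinitely many $h$. If $p\geq5$, then $(\ell,h)$ is abundant for all even $\ell\geq2$ and all even $h\geq2\ell+12$.
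\end{Theorem}
\begin{proof}
No other preperiod length is possible, by Proposition \ref{prop:conj}. Theorem \ref{thm:per} gives the first assertion for $\ell=1,2$, and the second one for $\ell=2$ and $4\mid h$. In the remaining cases we check the hypotheses of Lemma \ref{lem:prep}.

Suppose first that $p\geq5$. Write $\ell=2g+2$ and $\sigma=(-1)^g$, and put $a_{2i}=2(-1)^i$ for $1\leq i\leq g$.

\emph{Case 1: $h\equiv2\pmod4$ and $g\geq0$.} Take the admissible word with
\[
a_0=1,\qquad a_{2i-1}=\tfrac1p\quad(1\leq i\leq g),\qquad a_{\ell-1}=\sigma\big(\tfrac1p-1\big),\qquad a_\ell=\sigma.
\]
The integer entries of $V$, including the central one, form the alternating run $2\sigma,-2\sigma,\ldots,2\sigma$. Flipping it adds $\sigma$ to both end entries, which become $\sigma/p$. All fractional entries of the resulting word $V^*$ are $\pm1/p$. Hence Lemma \ref{lem:prep} applies with $d=2\ell-1$, and gives all $h\equiv2\pmod4$ with $h\geq2\ell+14$.

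\emph{Case 2: $h\equiv0\pmod4$ and $g\geq1$.} Take the admissible word with
\[
a_0=0,\quad a_1=\tfrac{p-1}{2p},\quad a_{2i-1}=\tfrac1p\ \ (2\leq i\leq g),\quad a_{\ell-1}=-\tfrac\sigma p,\quad a_\ell=-\sigma.
\]
Flip the run $a_2,a_4,\ldots,a_{2g}$ in the right half of $V$. The central entry becomes $2a_1-1=-1/p$. The last entry becomes $\sigma(1-\frac1p)$, which may be followed by $a_\ell=-\sigma$. Hence Lemma \ref{lem:prep} applies with $d=2\ell-3$, and gives all $h\equiv0\pmod4$ with $h\geq2\ell+12$.

Suppose now that $p=3$.

\emph{Case 3: $\ell=4$.} Take the word $(1,\frac13,-1,-\frac13,-1)$. Applying \eqref{R3} to the last four entries of $V$, we get
\[
V^*=\big(-\tfrac13,-1,\tfrac13,-1,-\tfrac13,1,\tfrac23\big),
\]
which has the required properties because $a_4=-1$.

\emph{Case 4: $\ell=2g+6$ with $g\geq0$.} Take the word
\[
\big(0,a_1,\ldots,a_{2g+1},1,\tfrac1{27},-1,-\tfrac13,-1\big),
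\]
where $a_1=\frac13$ if $g=0$, while for $g\geq1$
\[
a_{2i}=(-1)^{g-i},\quad a_{2i+1}=-\tfrac13\quad(1\leq i\leq g),\qquad a_1=-\tfrac89a_2.
\]
This word is admissible. If $g\geq1$, flip the run $a_2,a_4,\ldots,a_{2g}$ in the right half of $V$. The central entry becomes $2a_1+2a_2=\frac29a_2$, and the entry $a_{2g+1}$ in the right half becomes $\frac53$. In all cases the word now ends with $(x,1,\frac1{27},-1,-\frac13)$, where $x=\frac53$ if $g\geq1$ and $x=2a_1=\frac23$ if $g=0$. By \eqref{R4}, we may replace this ending by
\[
\big(x-1,-1,-\tfrac13,1,\tfrac13,-1,\tfrac13,1,\tfrac23\big).
\]
Call the result $V^*$. Every fractional entry of $(0,V^*,a_\ell)$ either has absolute value less than $\frac12$, or equals $\frac23$ and is followed by $-1$. The last entry of $V^*$ is $\frac23\neq a_{\ell-1}$. Hence Lemma \ref{lem:prep} applies.
\end{proof}

For Browkin I, a periodic $\alpha$ is purely periodic if and only if $v_p(\alpha)<0<v_p(\bar\alpha)$ \cite{Bed1}. An example in \cite{MRS} shows that the corresponding condition on valuations is not sufficient for Browkin II. We can now show that no fixed number of $p$--adic digits of $\alpha$ and $\bar\alpha$ is sufficient either.

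\begin{Corollary}
Let $p\geq5$ and $N\geq1$. There are quadratic irrationals $\alpha,\beta\in\Z_p$ with $\alpha\equiv\beta$ and $\bar\alpha\equiv\bar\beta\pmod{p^N}$ such that $\alpha$ is purely periodic, while $\beta$ is periodic with preperiod length greater than $N$.
\end{Corollary}
\begin{proof}
Take $g$ with $2g\geq N$, and let $\sqrt{D'}$ be given by Case 1 of the previous proof. Apply Corollary \ref{cor:ext} to its initial word $(a_0,\ldots,a_{2g})$. This gives a square root $\sqrt D=\Theta(c)$ for which the first continued fraction in \eqref{eq:theta} is already admissible. The two roots have the same convergent $A_{2g}/B_{2g}$, so they are congruent modulo $p^{2g+1}$. Put $\alpha=1+\sqrt D$ and $\beta=1+\sqrt{D'}$. Their expansions are obtained by changing $a_0=1$ into $2$. Thus $\alpha$ is purely periodic, and $\beta$ has preperiod length $2g+2$.
\end{proof}

\section{A bound for period two in $\Q_3$}\label{sec:two}

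The families of Theorem \ref{thm:per} have preperiod length at most $2$. In this section we show that no family with bounded preperiod exists for $(p,h)=(3,2)$.

Let $\alpha_0=\sqrt D\in\Q_3$ have period length $2$ and preperiod length $\ell$. After changing the sign of the root, we may assume that the period is $(1,c)$, with $v_3(c)<0$ and $|c|<1$. Put $\beta=[\overline{c,1}]$ and $\gamma=1+1/\beta$. Then
\[
\beta^2-c\beta-c=0,\qquad\frac1\gamma=\beta-c,\qquad\bar\beta=-1+\frac1{\beta+1}.
\]
Let $n\geq2$ be the least even index with $\alpha_n=\gamma$, so that $n\leq\ell+1$.

\begin{Lemma}\label{lem:small}
There is an absolute constant $c_0>0$ such that $|c|\geq c_0$.
\end{Lemma}
\begin{proof}
Assume $|c|<3^{-5}$. Then $v_3(c)\leq-6$ and $\bar\beta\equiv-1\pmod{3^6}$. We trace the expansion backwards from $\alpha_n$. For even $i\geq4$, Lemma \ref{lem:adm} and Proposition \ref{prop:conj} give
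\[
-1<a_ia_{i-1}<\tfrac12,\qquad\bar\alpha_{i-1}=a_{i-1}+\frac1{\bar\alpha_i}\in\Z_3^\times,\qquad a_{i-2}\equiv-\frac1{\bar\alpha_{i-1}}\pmod3.
\]
The first two conditions leave at most two candidates for $a_{i-1}$, and the third then determines $a_{i-2}$. For $i=n$, the candidate $c$ would give $\alpha_{n-2}=\gamma$, against the minimality of $n$. Hence, as long as $i\geq4$, each row of the following table forces the next one.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c|c}
i&a_i&1/\alpha_i&1/\bar\alpha_i\bmod3\Z_3&a_{i-1}\ (\text{if } i\geq4)\\\hline
n&1&\frac{\beta}{\beta+1}=\beta-c&-1-c&c-1\\
n-2&-1&\frac{\beta-1}{2-\beta}&-\frac23&-\frac13\\
n-4&1&\frac{4\beta-5}{\beta+1}=9\beta-9c-5&1-9c&9c\\
n-6&-1&\frac{9\beta-5}{6-9\beta}&-\frac13&\text{none}
\end{array}
\]
In the last three rows, the candidates $\frac23$, $9c-1$ and $\frac13$, respectively, are rejected because $\bar\alpha_{i-1}$ would not be a unit. It follows that $n\leq8$ and that $1/\alpha_2$ appears in the third column.

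Each entry of that column is the image of $\beta$ under a matrix of $\mathrm{GL}_2(R)$, of determinant $1,1,9,9$, respectively. The denominators have norms $1$, $4-3c$, $1$ and $9(4-15c)$. Since $\alpha_1=a_1+1/\alpha_2$, transforming $X^2-cX-c$ shows that $\alpha_1$ is a root of a primitive quadratic polynomial over $R$ with discriminant $c^2+4c$ and leading coefficient $e-fc$, where
\[
(e,f)\in\{(1,0),\ (4,3),\ (\tfrac19,0),\ (4,15)\}.
\]
But $\alpha_1$ is also a root of the primitive polynomial $(D-a_0^2)X^2-2a_0X-1$. Hence, for some $\lambda\in R^\times$,
\[
D-a_0^2=\lambda(e-fc),\qquad4D=\lambda^2(c^2+4c).
\]
Put $w=\lambda c\in R$. The second equality gives $2v_3(w)=v_3(D)\geq0$, so $w$ is a non-zero integer. Eliminating $D$, we obtain
\[
w(4+c)=4e-4fc+\frac{4a_0^2c}{w}.
\]
Therefore $|w-e|$ is at most an absolute constant times $|c|$. If $|c|$ is small enough, this excludes $e=\frac19$ and forces $w=e$. The equation then reduces to $e^2+4ef=4a_0^2$. This is impossible, since the left side is $1$, $64$ or $256$, and the right side is $0$ or $4$.
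\end{proof}

\begin{Theorem}\label{thm:two}
There is an absolute constant $C$ such that, if $D$ is a non-square integer and $\sqrt D\in\Q_3$ has period length $2$ and preperiod length $\ell$, then $|D|\leq C\cdot16^\ell$.
\end{Theorem}
\begin{proof}
Since $\alpha_{n+1}=\beta$, we have $\beta=(A_{n-1}-B_{n-1}\sqrt D)/(B_n\sqrt D-A_n)$. Transforming $X^2-cX-c$ by this substitution, which has determinant $\pm1$, gives a polynomial $\lambda(X^2-D)$ with $\lambda\in\Q^\times$. Comparing discriminants and constant terms, we find
\[
4\lambda^2D=c^2+4c,\qquad-\lambda D=A_{n-1}^2+cA_{n-1}A_n-cA_n^2.
\]
All partial quotients have absolute value at most $1$, so $|A_i|\leq2^i$ for $i\geq0$, and $|\lambda D|\leq3\cdot4^n$. By Lemma \ref{lem:small},
\[
|D|=\frac{4|\lambda D|^2}{|c^2+4c|}\leq\frac{12\cdot16^n}{c_0}.
\]
The result follows from $n\leq\ell+1$.
\end{proof}

Combining Theorems \ref{thm:per} and \ref{thm:two}, we obtain a complete answer for bounded preperiods.

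\begin{Corollary}
Let $p$ be an odd prime and $h\geq1$. There is an infinite family of square roots of integers in $\Q_p$ with period length $h$ and bounded preperiod length if and only if $h$ is even and $(p,h)\neq(3,2)$.
\end{Corollary}

\section{Some examples}\label{sec:ex}

\begin{Example}
Let $p=5$. In the proof of Theorem \ref{thm:close}, start from the word $(1)$ and take $b=1$, $r=7$ and $w=\frac75$. Then $x=\frac25$, $A=\frac{12}5$ and $B=\frac75$. For $\eta=1$, condition \eqref{eq:k} reads $12+5^{k+1}\equiv0\pmod{49}$, which holds for $k\equiv3\pmod{42}$. For these $k$, formula \eqref{eq:D} gives
\[
\sqrt{\frac{12(12+5^{k+1})}{49}}=\big[1,\overline{\tfrac25,1,c,1,\tfrac25,2}\big],\qquad c=\frac{10\cdot5^{-k}-4}7.
\]
Here $-1<c<-\frac12$ and $c$ is followed by $1$, so these are Browkin II expansions which use the sign rule once in each period. The first one is
\[
\sqrt{156}=\big[1,\overline{\tfrac25,1,-\tfrac{14}{25},1,\tfrac25,2}\big].
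\]
\end{Example}

\begin{Example}
Let $p=3$. For $k=2$ and $k=3$, formula \eqref{eq:six} gives
\[
\sqrt{-20}=\big[1,\overline{\tfrac13,-1,\tfrac19,1,-\tfrac13,-1}\big],\qquad\sqrt{61}=\big[1,\overline{\tfrac13,-1,-\tfrac1{27},1,-\tfrac13,-1}\big].
\]
\end{Example}

The only case of Conjecture \ref{conj} that remains open is $(p,h)=(3,2)$. By Theorem \ref{thm:two}, it is equivalent to the existence of square roots of integers in $\Q_3$ with period length $2$ and arbitrarily long preperiod.

\end{document}
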